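\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\tX}{\widetilde X}
\newcommand{\tD}{\widetilde D}
\newcommand{\tR}{\widetilde R}
\newcommand{\Rl}{R_{\log}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\centerline{\large\bf DEFORMATION QUANTIZATION OF GERBES}
\centerline{\large\bf ON GENERICALLY SYMPLECTIC MANIFOLDS}
\bigskip
\begin{center}
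Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}

Bressler, Gorokhovsky, Nest and Tsygan determined which gerbes on a symplectic manifold can be quantized. We treat complex Poisson manifolds $X$ that are symplectic only on a dense open subset $U$, with no restriction on the way the bracket degenerates. A class in $H^3(X,\Z)$ is the Dixmier--Douady class of a quantizable gerbe if and only if it vanishes in $H^3(U,\C)$. If $X$ is compact K\"ahler or Stein, every gerbe with such a class is quantizable. We also show that no linear criterion survives in corank one: there the quantizable gerbes need not form a group.

\section{Introduction}

A deformation quantization, in the sense of \cite{BFFLS}, is an associative product of functions which depends on a formal parameter $\hbar$ and is the pointwise product at $\hbar=0$. Its commutator defines a Poisson structure $\pi$, and by \cite{K1} every smooth Poisson structure arises in this way. On a complex manifold the local products need not glue to a sheaf of algebras, but they do glue to a stack \cite{Ka}, \cite{K2}, \cite{Y}. The classical limit of such a stack is a gerbe. One may therefore ask which gerbes can be quantized along a given $\pi$.

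Bressler, Gorokhovsky, Nest and Tsygan answered this for symplectic $\pi$ in \cite[Theorems 8.1.1, 8.1.2]{BGNT}. A gerbe $\alpha$ on a complex symplectic manifold $X$ is quantizable exactly when its class $R(\alpha)\in H^2(X,\cO/\C)$ vanishes. Its quantizations then form an affine space over $H^1(X,\cO/\C)\times\hbar H^2(X,\C)[[\hbar]]$; see also \cite{Po}, \cite{BR}. For general $\pi$, their formality theorem for gerbes \cite{BGNT2} reduces the question to finding a formal twisted Poisson structure \cite{SW}, \cite{Se} with leading term $\pi$. This is an infinite system of nonlinear equations, which is trivially solvable if $R(\alpha)=0$. We know of no earlier criterion for its solvability beyond the symplectic case.

Our results are the following.

1) Let $\pi$ be any holomorphic Poisson structure and $D$ any Poisson hypersurface. A gerbe is quantizable as soon as $R(\alpha)$ becomes trivial when logarithmic poles along $D$ are allowed (Theorem \ref{thm:sufficient}).

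2) Let $\pi$ be nondegenerate exactly on a dense open set $U$. The Dixmier--Douady classes of quantizable gerbes are precisely the classes which vanish in $H^3(U,\C)$. If $H^2(X,\C)\to H^2(X,\cO)$ is onto, this condition decides the quantizability of each individual gerbe. Such a gerbe then has a family of distinct quantizations parametrized by $F^1H^2(U,\C)\times\hbar H^2(U,\C)[[\hbar]]$ (Theorem \ref{thm:main}). Nothing is assumed about the singularities or the multiplicities of the degeneracy divisor.

3) The hypothesis of generic nondegeneracy cannot be removed. On a five-dimensional Poisson manifold of corank one there are two quantizable gerbes whose product is not quantizable (Theorem \ref{thm:example}).

Section \ref{s:twisted} recalls the reduction to twisted Poisson deformations. In section \ref{s:log} we produce such deformations by gauge transformations with logarithmic forms. Gauge transformations were used to deform holomorphic Poisson structures in \cite{Hit}, \cite{FM}, and logarithmic forms along a normal crossing divisor were used for this purpose in \cite{Ra}, \cite{MPS}. When $D$ has normal crossings, 1) follows quickly from these ideas and \cite{BGNT2}.

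For general $D$ this construction works only outside a subset of codimension three. One cannot simply pass to a resolution, since a Poisson structure usually acquires poles on a blow-up (cf. \cite{Pol}). The new step is in section \ref{s:mmp}. We show that, outside codimension four, $\pi$ has no poles on a log minimal model of $(X,D)$, and that a small modification of this model carries enough logarithmic forms. In section \ref{s:extension} we deduce that all obstructions to extending the deformation vanish. The theorems on gerbes follow in section \ref{s:gerbes}.

\section{Gerbes and twisted Poisson deformations}\label{s:twisted}

\subsection{} Throughout, $X$ is a connected complex manifold of dimension $n$ with a holomorphic Poisson structure $\pi$. Gerbes and their deformation quantizations are understood as in \cite[\S2, \S4.1]{BGNT}. A quantization is {\em along $\pi$} if $f*g-g*f=\sqrt{-1}\hbar\{f,g\}$ modulo $\hbar^2$ in its local algebras.

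A gerbe $\alpha$ has a class in $H^2(X,\cO^*)$. Its images are the Dixmier--Douady class $h(\alpha)\in H^3(X,\Z)$ and the class
$$R(\alpha)\in H^2(X,\cO/\C)=\HH^3(X,\Omega^{\geq1}).$$
The image of $R(\alpha)$ in $H^3(X,\C)$ is $\pm2\pi\sqrt{-1}\,h(\alpha)$.

For a bounded complex of sheaves $\mathcal F$ on $V$, let $\RG(V,\mathcal F)$ be the Thom--Sullivan totalization of its Godement resolution. Its elements are compatible collections of polynomial forms on simplices, with coefficients in families of germs of $\mathcal F$. We write $d$ for the total differential. This functor is exact, computes hypercohomology, and extends multilinear operations. Restriction to an open subset is surjective, and its kernel computes cohomology with support in the complement.

On a normal complex space $V$, let $\g_V$ be the sheaf of graded Lie algebras of multivector fields on the smooth locus, with $k$-vectors in degree $k-1$. By normality they act on $\cO_V$.

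\subsection{Formality} Choose $\tR\in\RG(X,\cO)$ of form degree two whose reduction modulo constants represents $R(\alpha)$. Then $H=d\tR$ is a three-cocycle of $\RG(X,\C)$.

\begin{thm}[\cite{BGNT}, \cite{BGNT1}, \cite{BGNT2}]\label{thm:formality}
Isomorphism classes of deformation quantizations of $\alpha$ correspond bijectively to gauge classes of Maurer--Cartan elements $\lambda\in\hbar\,\RG(X,\g_X)[[\hbar]]$ for the differential $d+[\tR,\cdot\,]$. Up to a universal nonzero factor, the Poisson structure of the quantization is the coefficient of $\hbar$ in the bivector component of $\lambda$.
\end{thm}

With Hochschild cochains in place of $\g_X$ this is \cite[Theorem 7.1.2]{BGNT}. The passage to multivectors is the twisted formality theorem of \cite[\S\S2.3, 4]{BGNT2}. Those papers use other resolutions of the same sheaves. This is immaterial, because cohomologous twisting cocycles give isomorphic DGLAs. Nonzero constant factors in $\pi$ or $\tR$ are also immaterial: they are absorbed by rescaling $\hbar$ and multiplying $k$-vectors by the $(k-1)$-st power of a constant.

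\subsection{Twisted deformations}
\begin{definition}
Let $(V,\pi)$ be a normal Poisson space and $H\in\RG(V,\C)$ a three-cocycle. An $H$-twisted deformation of $\pi$ is an element $\gamma\in\pi+t\,\RG(V,\g_V)[[t]]$ of degree one such that
\begin{equation}\label{eq:MC}
d\gamma+\tfrac12[\gamma,\gamma]=tH.
\end{equation}
We write $\gamma=\Pi+\mu+b$, where $\Pi$, $\mu$, $b$ are the bivector, vector and function components. Gauge equivalence is taken with respect to the degree zero part of $t\,\RG(V,\g_V)[[t]]$.
\end{definition}

\begin{lemma}\label{lem:rescale}
The gerbe $\alpha$ has a quantization along $\pi$ if and only if $\pi$ has an $H$-twisted deformation with $b\equiv t\tR$ modulo $t^2$. Inequivalent deformations of this kind give non-isomorphic quantizations.
\end{lemma}

\pf Multiplication of $k$-vectors by $t^{k-1}$ is a Lie algebra automorphism over $\C((t))$. Apply it to \eqref{eq:MC} and put $t=\hbar$. The equation becomes the Maurer--Cartan equation of Theorem \ref{thm:formality} for
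$$\lambda=\hbar\Pi+\mu+(\hbar^{-1}b-\tR).$$
This element is divisible by $\hbar$ and has leading bivector $\pi$. Every Maurer--Cartan element with these properties arises in this way, and a gauge transformation of $\lambda$ rescales to one of $\gamma$. \qed

\section{Logarithmic forms and gauge transformations}\label{s:log}

\subsection{Models} Let $D\subset X$ be a reduced {\em Poisson hypersurface}, that is, one to which all Hamiltonian vector fields are tangent. Let $j:U=X\setminus D\to X$ be the inclusion.

Let $r:\tX\to X$ be the canonical log resolution of $D$ \cite{Wl}, and let $\tD$ be the reduced preimage of $D$. The map $r$ is an isomorphism over $U$, and locally over $X$ it is a sequence of blow-ups with smooth centers. The complex $\Omega^\bullet_{\tX}(\log\tD)$ computes the cohomology of $U$ \cite{De}. Since $r$ commutes with local isomorphisms, every local vector field tangent to $D$ lifts to a section of $T_{\tX}(-\log\tD)$; cf. \cite[\S4]{GKK}.

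\begin{definition}
A model over an open set $W\subset X$ is a proper bimeromorphic map $p:Y\to W$ which is an isomorphism over $W\cap U$, where $Y$ is normal with rational singularities. Let $D_Y$ be the reduced preimage of $D$. The model is Poisson if $\pi$ is a section of $\wedge^2T_Y(-\log D_Y)$ at the general point of every component of $D_Y$.
\end{definition}

For any model, $\mathbf Rp_*\cO_Y=\cO_W$. The manifold $W$ is itself a Poisson model, because $D$ is a Poisson hypersurface.

Choose a log resolution $q:\widetilde Y\to Y$ which is an isomorphism over $U$, and put
$$\cL^\bullet_Y=q_*\Omega^\bullet_{\widetilde Y}(\log).$$
This complex does not depend on $q$. One has $\cL^0_Y=\cO_Y$ and $p_*\cL_Y=\cL_W$.

\begin{lemma}\label{lem:cone}
The maps $\cL^\bullet_Y\to\mathbf Rq_*\Omega^\bullet(\log)$ and $\cL^{\geq1}_Y\to\mathbf Rq_*\Omega^{\geq1}(\log)$ have the same cone $\mathcal K$. It has no cohomology in degrees less than two, and $\cH^2(\mathcal K)\subset R^1q_*\Omega^1(\log)$. Consequently, for $V\subset Y$ open, the map
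$$\HH^2(V,\cL_Y)\to H^2(V\cap U,\C)$$
is injective, and a class lies in its image if it does so locally on $V$.
\end{lemma}

\pf The spectral sequence for the cone has $E_1^{a,k}=R^kq_*\Omega^a(\log)$ with $k\geq1$. The terms with $a=0$ vanish since the singularities are rational. This gives the first assertions. The last one follows from $\HH^1(V,\mathcal K)=0$ and $\HH^2(V,\mathcal K)=H^0(V,\cH^2(\mathcal K))$. \qed

\begin{lemma}\label{lem:Z}
The support $Z\subset D$ of the coherent sheaf $R^1r_*\Omega^1_{\tX}(\log\tD)$ has codimension at least three in $X$.
\end{lemma}

\pf Work locally and remove a suitable subset of codimension three. Then every nontrivial center of $r$ has codimension two and is immersed into $X$. Every component $E$ of $\tD$ is either finite over $X$ or a $\mathbb P^1$-bundle over a center. Hence $R^1r_*\c O_E=0$.

For one blow-up $\sigma$ with a center $S$ of codimension two, $\sigma_*\Omega^1=\Omega^1$ and $R^1\sigma_*\Omega^1=\cO_S$, generated by the class of the exceptional divisor. By induction, $R^1r_*\Omega^1_{\tX}$ is generated by the classes of the exceptional divisors. Now use the residue sequence
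$$0\to\Omega^1_{\tX}\to\Omega^1_{\tX}(\log\tD)\to\textstyle\bigoplus_E\cO_E\to0.$$
Its connecting map sends $1\in\cO_E$ to $\pm[E]$, so it is onto $R^1r_*\Omega^1_{\tX}$. Therefore $R^1r_*\Omega^1(\log\tD)$ embeds into $\bigoplus R^1r_*\cO_E=0$. \qed

We put $X^\circ=X\setminus Z$, and $W^\circ=W\setminus Z$ for open $W\subset X$.

\subsection{The logarithmic class of a gerbe}
\begin{definition}
We denote by $\Rl(\alpha)$ the pull-back of $R(\alpha)$ to $\HH^3(\tX,\Omega^{\geq1}(\log\tD))$. We denote by $F^1H^2(U,\C)$ the image of $\HH^2(\tX,\Omega^{\geq1}(\log\tD))$ in $H^2(U,\C)$.
\end{definition}

For $\eta\in\RG(V,\cL_Y)$, let $\eta_k$ be its component with coefficients in $\cL^k_Y$.

\begin{lemma}\label{lem:eta}
a) If $\Rl(\alpha)=0$, there is $\eta\in\RG(X^\circ,\cL_X)$ of degree two with $d\eta=H$ and $\eta_0=\tR$.

b) Every class in $H^2(U,\C)$ is represented by a cocycle $\zeta\in\RG(X^\circ,\cL_X)$. For a class in $F^1H^2(U,\C)$ one can take $\zeta_0=0$.
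\end{lemma}

\pf Over $X^\circ$ the cone $\mathcal K$ has no cohomology in degrees less than three. So both maps of Lemma \ref{lem:cone} are bijective on $\HH^2$ and injective on $\HH^3$ over $X^\circ$. This proves b). In $\RG(X,\Omega^\bullet)$ the total differential of $\tR$ is $H+\rho$, where $\rho\in\RG(X,\Omega^{\geq1})$ represents $\pm R(\alpha)$. By the injectivity on $\HH^3$, we can write $\rho=-d(\eta_1+\eta_2)$ in $\RG(X^\circ,\cL_X^{\geq1})$. Take $\eta=\tR+\eta_1+\eta_2$. \qed

\subsection{Gauge transformations}
\begin{proposition}\label{prop:gauge}
Let $Y$ be a Poisson model and $V\subset Y$ an open set. Let $\eta\in t\,\RG(V,\cL_Y)[[t]]$ be of degree two, with $d\eta=tH$.

a) With universal signs, the formulas
\begin{equation}\label{eq:gauge}
\Pi^\sharp=\pi^\sharp(1\pm\eta_2^\flat\pi^\sharp)^{-1},\qquad \mu=\pm\Pi^\sharp\eta_1,\qquad b=\eta_0\pm\tfrac12\Pi(\eta_1,\eta_1)
\end{equation}
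define an $H$-twisted deformation $\gamma(\eta)$ on $V$.

b) If $\eta-\eta'$ is exact, then $\gamma(\eta)$ and $\gamma(\eta')$ are gauge equivalent.

c) If $V\subset U$ and $\pi$ is nondegenerate on $V$, then $\eta\mapsto\gamma(\eta)$ induces a bijection from such $\eta$, modulo exact elements, onto gauge classes of $H$-twisted deformations.
\end{proposition}

\pf At the general point of a component of $D_Y$, both $\pi$ and $\eta$ are logarithmic, and hence so are all their contractions. Thus the expressions \eqref{eq:gauge} are regular in codimension one, and they are sections of $\g_Y$. It is enough to check \eqref{eq:MC} on the dense manifold $M=V\cap U$, for germs of forms on a single simplex $\Delta$.

Regard $\gamma$ as a skew form on $T\Delta\oplus T^*M$. By \cite{LWX} and \cite{Se}, equation \eqref{eq:MC} says that its graph is a Dirac structure on $M\times\Delta$ twisted by the three-form $\pm tH$. The graph $L$ of $\pi$ is an untwisted Dirac structure. Its transform $e^{\pm\eta}L$ by the two-form $\eta$ on $M\times\Delta$ is a Dirac structure twisted by $\pm d\eta$ \cite{SW}. It consists of the elements
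$$\pi^\sharp\xi+v+\xi\pm\iota_{\pi^\sharp\xi+v}\,\eta,\qquad \xi\in T^*M,\ v\in T\Delta.$$
Since $\eta\equiv0$ modulo $t$, we can solve for $\xi$ in terms of $v$ and the $T^*M$-component. So $e^{\pm\eta}L$ is again a graph, given by \eqref{eq:gauge}. We choose the sign in $e^{\pm\eta}$ so that $\eta_0$ enters $b$ with a plus sign. Comparing first orders in $t$ shows that the right hand side of \eqref{eq:MC} is then $+tH$. This proves a).

If $\eta'-\eta=d\zeta$, apply a) to $\eta+d(s\zeta)$, where $s$ is the coordinate on an additional interval. This gives a homotopy from $\gamma(\eta)$ to $\gamma(\eta')$, and b) follows.

In c), $\pi^\sharp$ is invertible, so \eqref{eq:gauge} can be solved uniquely for $\eta$, order by order in $t$. The projection of $L$ to $T(M\times\Delta)$ is onto, so \eqref{eq:MC} is equivalent to $d\eta=tH$. The same holds with an additional interval. Hence homotopies on the two sides correspond. \qed

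\subsection{Direct images} Let $p:Y\to W$ be a Poisson model. By Hartogs' theorem, $p_*\g_Y$ is a subalgebra of $\g_W$. The next lemma is a Poisson version of blowing down deformations; cf. \cite{Wa}.

\begin{lemma}\label{lem:push}
Let $H=0$, and work over $\Lambda=\C[t]/(t^N)$. For open $W'\subset W$ there are maps $p_*$ from gauge classes of deformations on $p^{-1}(W')$ to gauge classes of deformations on $W'$. They commute with restriction. If $\gamma$ has coefficients in $p_*\g_Y$, then $p_*$ sends the class of its pull-back to the class of $\gamma$.
\end{lemma}

\pf We use descent for Deligne two-groupoids (\cite{Hi}, \cite[Propositions 3.3.1, 3.4.1]{BGNT}, \cite{Y}). It says that deformations on open subsets of $Y$ are the objects of the two-stack $\cP_Y$ associated to the following presheaf $\cP_Y^\flat$.

An object of $\cP_Y^\flat(V)$ is a sheaf $\cA$ of Poisson $\Lambda$-algebras with $\cA/t\cA=(\cO_V,\pi)$, locally isomorphic to $\cO_V\otimes\Lambda$ as a sheaf of commutative algebras. One-morphisms are isomorphisms equal to the identity modulo $t$. Two-morphisms are sections $u$ of $t\cA$, acting on one-morphisms by $\exp\{u,\cdot\,\}$.

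The successive obstructions for an object of $\cP_Y(V)$ to come from $\cP_Y^\flat(V)$ lie in $H^2(V,\cO)$. Those for a one-morphism lie in $H^1(V,\cO)$. Both groups vanish if $V=p^{-1}(W')$ with $W'$ Stein. Hence $p_*\cP_Y$ is the two-stack associated to $W'\mapsto\cP^\flat_Y(p^{-1}W')$.

Let $\cA$ be an object of this presheaf. As $R^1p_*\cO_Y=0$, local coordinates $x_i$ on $W$ lift to sections $\hat x_i$ of $p_*\cA$. Taylor's formula defines a map $g\mapsto g(\hat x)$ from $\cO_W\otimes\Lambda$ to $p_*\cA$, independent of the local trivializations of $\cA$. It is an isomorphism, by induction on $N$. So $p_*\cA$ is an object of $\cP_W^\flat$.

The direct image also carries along one-morphisms and two-morphisms. It therefore induces a morphism $p_*\cP_Y\to\cP_W$. On the presheaf of Deligne two-groupoids of $p_*\g_Y$, this morphism agrees with the one induced by $p_*\g_Y\subset\g_W$. By descent, this gives the last assertion. \qed

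\section{Minimal models of a Poisson hypersurface}\label{s:mmp}

\subsection{} This section is devoted to the following local statement.

\begin{thm}\label{thm:model}
Every point $x_0\in X$ has a neighborhood $W_0$ containing a closed analytic subset $Z'$ of codimension at least four with the following property. For each $x\in W_0\setminus Z'$ there is a Poisson model $Y'\to W$ over a neighborhood of $x$ such that every germ at $x$ of a class in $H^2(W\cap U,\C)$ lies, after shrinking $W$, in the image of $\HH^2(Y',\cL_{Y'})$.
\end{thm}

We may assume that $x_0\in D$. Let $f$ be an equation of $D$ near $x_0$.

\subsection{The minimal model} We use two consequences of \cite{BCHM}, in the analytic form proved in \cite{Fu}.

i) Let a klt pair $(V,\Theta)$, with $V$ smooth, be projective and bimeromorphic over a neighborhood of a point. After shrinking the neighborhood, a $(K_V+\Theta)$-minimal model program terminates. The resulting space is $\mathbb Q$-factorial over the point, and its log canonical divisor is relatively semiample.

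ii) The germ of a klt pair has a small projective modification which is klt and $\mathbb Q$-factorial over the point.

Apply i) to $\tX$ and $\Theta=\tD-\epsilon\operatorname{div}(f\circ r)$, with $\epsilon>0$ small and rational. This pair is klt. Since $\Theta$ and $\tD$ differ by a rational multiple of a principal divisor, the program is also a $(K+\tD)$-program. It does not change anything over $U$. We obtain a model $p:Y\to W_0$ for which $(Y,D_Y)$ is dlt. By the standard properties of dlt pairs (\cite[\S5.2]{KM}, \cite[Chapter 4]{Ko}, \cite{Fu}), it has the following properties.

M1) The $\mathbb Q$-Cartier divisor $K_Y+D_Y$ is nef on the fibers of $p$. Every component of $D_Y$ is the strict transform of a component of $\tD$.

M2) Each component $D_a$ of $D_Y$ is $\mathbb Q$-Cartier and normal, with rational singularities. Each intersection $D_a\cap D_{a'}$ with $a\neq a'$ is normal, of pure codimension two.

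M3) There is an analytic subset $\Sigma\subset D_Y$ of codimension at least three in $Y$, outside of which $(Y,D_Y)$ is locally a finite quotient of a simple normal crossing pair. The group acts freely in codimension one and preserves each component.

For M3), recall that a dlt pair has simple normal crossings at the general points of $D_a\cap D_{a'}$. Along any other subvariety of codimension two in $Y$, the index one cover of $D_a$ is generically smooth, since it has a normal Cartier divisor.

\subsection{The poles of $\pi$}
\begin{proposition}\label{prop:poles}
Let $B=\sum k_EE$ be the polar divisor of $\pi$, regarded as a meromorphic section of $\wedge^2T_Y(-\log D_Y)$. Then $p(B)$ has codimension at least four.
\end{proposition}

\pf For any local function $w$ on $X$, the vector field $\pi^\sharp dw$ is tangent to $D$. The field $\pi^\sharp d\log f$ is holomorphic because $D$ is Poisson. It is tangent to $D$ because it annihilates $f$. These fields lift logarithmically to $\tX$. By M1),
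\begin{equation}\label{eq:fields}
\pi^\sharp dw\ \text{ and }\ \pi^\sharp d\log f\ \text{ are logarithmic along all components of }D_Y.
\end{equation}

The divisor $B$ is exceptional, since $W_0$ is a Poisson model. Suppose that a component $E$ of $B$ has image of codimension two. Take functions $w_1,\dots,w_{n-2}$ which restrict to coordinates near a general point of $p(E)$. At a general point of $E$ over that neighborhood, the forms $dw_i$ and $d\log f$ are linearly independent in $\Omega^1_Y(\log D_Y)$. Indeed, the $dw_i$ are independent on $E$, and $d\log f$ has a nonzero residue. Complete these $n-1$ forms to a basis. Any pair of distinct basis elements contains one of them, so $\pi$ has no pole along $E$ by \eqref{eq:fields}. This is a contradiction.

Now suppose that $p(B)$ has a component $S$ of codimension three. Let $x\in S$ be general, and let $w=(w_1,\dots,w_{n-3})$ be functions which restrict to coordinates on $S$ near $x$. Over a neighborhood of $x$, every component of $B$ maps onto $S$, and $B\cap p^{-1}(x)$ is a union of projective surfaces. The set $\Sigma\cap p^{-1}(x)$ is finite, since $\dim\Sigma\leq n-3$.

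Cut $Y$ by the equations $w=w(x)$ and by a general relatively very ample hypersurface. We get a surface on which $B$ induces a nonzero effective divisor contracted to $x$. On the normalization of the surface, such a divisor has negative self-intersection. Hence one of its components $C$ satisfies
\begin{equation}\label{eq:negative}
B\cdot C<0.
\end{equation}
The curve $C$ is a component of a general hyperplane section of $E\cap p^{-1}(x)$, for some component $E$ of $B$. In particular, it does not meet $\Sigma$.

Near $C$ we work in the orbifold charts of M3). By Sard's theorem, $w$ is a submersion on every stratum of the boundary at the points over $x$. The form $d\log f$ has a nonzero residue at all these points. So the $n-2$ forms $dw_i$, $d\log f$ are linearly independent in $\Omega^1(\log D_Y)$ at every point of $C$. Their annihilator is a subbundle $\mathcal E\subset T(-\log D_Y)$ of rank two, with
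$$\wedge^2\mathcal E\cong\cO(-K_Y-D_Y).$$

View $\pi$ as a holomorphic section of $\wedge^2T(-\log D_Y)\otimes\cO(B)$. Its restriction to $E$ is nonzero. As $x$ and $C$ are general, its restriction to $C$ is nonzero as well. By \eqref{eq:fields}, its contractions with $dw_i$ and $d\log f$ vanish along $E$. Therefore it restricts to a nonzero section of $\wedge^2\mathcal E\otimes\cO(B)$ on $C$. A power of this orbifold line bundle descends to $Y$. Taking degrees and using M1), we find
$$B\cdot C\geq(K_Y+D_Y)\cdot C\geq0.$$
This contradicts \eqref{eq:negative}. \qed

\subsection{Local cohomology on the minimal model}
\begin{lemma}\label{lem:dlt}
Let $y\in Y$. The group $\varinjlim_{V\ni y}H^2(V\cap U,\C)$ is spanned by

a) the classes $d\log f_a\wedge d\log f_{a'}$, where $f_a$ is an equation of a Cartier multiple of $D_a$;

b) the first Chern classes of the restrictions to $U$ of germs of Weil divisors at $y$.

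If $y\notin\Sigma$, the classes a) suffice.
\end{lemma}

\pf All groups below are limits over neighborhoods $V$ of $y$. By M3), the Leray spectral sequence of $V\cap U\subset V\setminus\Sigma$ has the following terms in total degree two:
$$H^2(V\setminus\Sigma),\qquad\bigoplus_aH^1(V\cap D_a\setminus\Sigma),\qquad\bigoplus_{a<a'}H^0(V\cap D_a\cap D_{a'}\setminus\Sigma).$$
By M2), each set in the last sum is connected or empty. So the classes a) span that sum. If $y\notin\Sigma$, the first two terms vanish.

For $y\in\Sigma$ we use a general fact. Let $N$ be a normal germ with a projective resolution $\widetilde N$. Let $\Sigma'\subset N$ be analytic of codimension greater than $k$, and suppose that $N\setminus\Sigma'$ is an orbifold. Then $H^k(N\setminus\Sigma',\C)=IH^k(N)$, by the cosupport condition for the intersection complex. By the decomposition theorem \cite{Sa}, the intersection complex is a direct summand of the direct image of $\C_{\widetilde N}$. So $H^k(N\setminus\Sigma',\C)$ is a summand of $H^k(\widetilde N,\C)$, compatibly with restriction to the locus where the resolution is an isomorphism.

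Take $N=(D_a,y)$ and $k=1$. The exponential sequence embeds $H^1(\widetilde N,\Z)$ into $H^1(\widetilde N,\cO)$, which is zero. Hence the middle term vanishes.

Take $N=(Y,y)$ and $k=2$. Since $H^2(\widetilde N,\cO)=0$, the group $H^2(\widetilde N,\C)$ is spanned by Chern classes of line bundles. These bundles have meromorphic sections. The images of the divisors of these sections are Weil divisors on $N$, and over $U$ they have the same classes. So the first term contributes only classes b). \qed

\subsubsection{End of the proof of Theorem \ref{thm:model}} Let $Z'$ be the union of $p(B)$ and of the set over which $\Sigma$ has fibers of positive dimension. It has codimension at least four, by Proposition \ref{prop:poles} and M3).

Let $x\notin Z'$. For each of the finitely many points $y\in\Sigma\cap p^{-1}(x)$, use ii) to choose a small $\mathbb Q$-factorial modification of the germ $(Y,y)$. It is an isomorphism outside $\Sigma$, where $Y$ is locally $\mathbb Q$-factorial. Over a small neighborhood $W$ of $x$, the set $\Sigma$ is the disjoint union of its parts near the points $y$. Hence these modifications patch to a model $Y'\to W$. We do not need it to be projective. It has the same divisors as $Y$ and $W\cap p(B)=\emptyset$, so it is a Poisson model.

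Take a class in $H^2(W\cap U,\C)$ and a point $y'\in Y'$ over $x$, with image $y\in Y$. Near $y$, expand the class as in Lemma \ref{lem:dlt}. The Weil divisors in b) become $\mathbb Q$-Cartier on $Y'$, so their classes vanish near $y'$. The forms in a) are closed sections of $\cL^2_{Y'}$. Thus the class comes from $\cL_{Y'}$ near every point over $x$. By properness this holds on all of $Y'$ after shrinking $W$. Lemma \ref{lem:cone} completes the proof. \qed

\section{Extension across the singularities}\label{s:extension}

\subsection{}
\begin{thm}\label{thm:extension}
Let $H\in\RG(X,\C)$ be a three-cocycle. Let $\eta\in t\,\RG(X^\circ,\cL_X)[[t]]$ be of degree two, with $d\eta=tH$. Then $\gamma(\eta)$ is the restriction to $X^\circ$ of an $H$-twisted deformation of $\pi$ on $X$.
\end{thm}

\pf Let $\mathfrak k$ be the kernel of the surjection $\RG(X,\g_X)\to\RG(X^\circ,\g_X)$, with the differential $d+[\pi,\cdot\,]$. It computes hypercohomology with support in $Z$. Local cohomology of a vector bundle vanishes in degrees below the codimension of the support \cite{Sch}. Since $\g_X$ starts with $\cO_X$ in degree $-1$, Lemma \ref{lem:Z} gives
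$$H^i(\mathfrak k)=0\ \ (i\leq1),\qquad H^2(\mathfrak k)\subset H^0(X,\cH^3_Z(\cO_X)).$$

Suppose that $\gamma(\eta)$ has been extended modulo $t^k$. Lift the extension to the next order, compatibly with $\gamma(\eta)$. The failure of \eqref{eq:MC} is a two-cocycle of $\mathfrak k$. Its class $\varepsilon$ is the obstruction to an extension modulo $t^{k+1}$.

As $H^1(\mathfrak k)=0$, any two extensions modulo $t^k$ differ by a gauge transformation with coefficients in $\mathfrak k$. So $\varepsilon$ does not depend on the extension. The same applies to any open subset of $X$. Therefore the section $\varepsilon$ of $\cH^3_Z(\cO_X)$ vanishes on every open set over which $\gamma(\eta)$ has some extension modulo $t^{k+1}$.

Let $x$ and $p:Y'\to W$ be as in Theorem \ref{thm:model}. We construct such an extension near $x$, working modulo $t^{k+1}$. We may assume that $H=dc$ on $W$, with $c\in\RG(W,\C)$. Then $\eta'=\eta-tc$ is a cocycle on $W^\circ$, and $\gamma(\eta)=\gamma(\eta')+tc$.

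After shrinking $W$, there is a cocycle $\eta''$ in $\RG(Y',\cL_{Y'})$ whose coefficients have the same classes in $H^2(W\cap U,\C)$ as those of $\eta'$. Since $\cL_W=p_*\cL_{Y'}$, we can pull $\eta'$ back to $p^{-1}(W^\circ)$. There it is cohomologous to $\eta''$, by the injectivity in Lemma \ref{lem:cone}.

The deformation $\gamma(\eta')$ has coefficients in $p_*\g_{Y'}$. By Proposition \ref{prop:gauge}, its pull-back is gauge equivalent to the restriction of $\gamma(\eta'')$. By Lemma \ref{lem:push}, $p_*\gamma(\eta'')$ is a deformation on $W$ whose restriction to $W^\circ$ is gauge equivalent to $\gamma(\eta')$. Lift this gauge transformation to $W$, apply it, and add $tc$. The result extends $\gamma(\eta)$ over $W$.

We conclude that $\varepsilon$ is locally supported in an analytic set $Z'\cap Z$ of codimension at least four. The sections of $\cH^3_Z(\cO_X)$ with such support form the sheaf $\cH^3_{Z'\cap Z}(\cO_X)$, which is zero. Hence $\varepsilon=0$, and the induction continues. \qed

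\begin{remark}
Take $H=0$, and let $\pi$ be nondegenerate on $U$. Together with Lemma \ref{lem:eta} and Proposition \ref{prop:gauge}, the theorem says that every deformation of the symplectic manifold $U$, in the sense of \eqref{eq:MC}, extends to $X$ up to gauge equivalence. In particular, the classes of $H^2(U,\C)$ are unobstructed directions of deformation of $(X,\pi)$, whatever the singularities of $D$.
\end{remark}

\section{Deformations of gerbes on Poisson manifolds}\label{s:gerbes}

\subsection{An arbitrary Poisson structure}
\begin{thm}\label{thm:sufficient}
Let $(X,\pi)$ be a complex Poisson manifold and $D$ a Poisson hypersurface. Every gerbe $\alpha$ with $\Rl(\alpha)=0$ has a deformation quantization along $\pi$.
\end{thm}

\pf Take $\eta$ from Lemma \ref{lem:eta} a), and extend $\gamma(t\eta)$ to $X$ by Theorem \ref{thm:extension}. Let $b_1$ be the coefficient of $t$ in the function component of the extension. By \eqref{eq:MC} and \eqref{eq:gauge}, $b_1-\tR$ is a two-cocycle of $\RG(X,\cO)$ which vanishes on $X^\circ$. Since $H^2_Z(X,\cO)=0$, a gauge transformation which is trivial on $X^\circ$ makes $b_1=\tR$. Now apply Lemma \ref{lem:rescale}. \qed

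For $D=\emptyset$ one has $\Rl=R$, and we recover the existence statement of \cite[Theorem 8.1.2]{BGNT}.

\subsection{The generically symplectic case} Let $\pi$ be nondegenerate at some point. Let $D$ be the reduced zero set of $\pi^{n/2}$. Hamiltonian flows preserve $\pi$, so $D$ is a Poisson hypersurface. Its complement $U$ is the open symplectic leaf.

\begin{thm}\label{thm:main}
Let $(X,\pi)$ be a generically symplectic complex Poisson manifold with open leaf $U$.

a) A class $h\in H^3(X,\Z)$ is the Dixmier--Douady class of a gerbe admitting a quantization along $\pi$ if and only if its image in $H^3(U,\C)$ is zero.

b) Assume that $H^2(X,\C)\to H^2(X,\cO)$ is onto, as it is for compact K\"ahler and for Stein manifolds. Then the following are equivalent for a gerbe $\alpha$: it has a quantization along $\pi$; the image of $h(\alpha)$ in $H^3(U,\C)$ is zero; $\Rl(\alpha)=0$.

c) If $\Rl(\alpha)=0$, then $\alpha$ has a family of pairwise non-isomorphic quantizations along $\pi$ parametrized by
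$$F^1H^2(U,\C)\times\hbar H^2(U,\C)[[\hbar]].$$
\end{thm}

\pf If $\alpha$ has a quantization, then $H$ is exact on $U$, by Lemma \ref{lem:rescale} and Proposition \ref{prop:gauge} c). So $h(\alpha)$ vanishes in $H^3(U,\C)$. This also follows from \cite[Theorem 8.1.2]{BGNT}, applied to $U$.

For the converse, use $\mathbf Rr_*\cO_{\tX}=\cO_X$ to write the exact sequence
\begin{multline*}
H^2(U,\C)\to H^2(X,\cO)\stackrel{\delta}{\to}\HH^3(\tX,\Omega^{\geq1}(\log\tD))\\
\to H^3(U,\C)\to H^3(X,\cO).
\end{multline*}
The natural maps $H^k(X,\C)\to H^k(X,\cO)$ factor through $H^k(U,\C)$.

Let $h$ vanish in $H^3(U,\C)$. Then it vanishes in $H^3(X,\cO)$, so $h=h(\alpha)$ for some gerbe $\alpha$. The class $\Rl(\alpha)$ maps to zero in $H^3(U,\C)$. Hence $\Rl(\alpha)=\delta\beta$ for some $\beta\in H^2(X,\cO)$. The gerbe $e^\beta$ has zero Dixmier--Douady class, and $\Rl(e^\beta)=\pm\delta\beta$. Therefore one of the gerbes $\alpha\otimes e^{\pm\beta}$ has class $h$ and $\Rl=0$. Theorem \ref{thm:sufficient} now gives a).

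Under the hypothesis of b), $\delta=0$. So $\Rl(\alpha)=0$ exactly when $h(\alpha)$ vanishes in $H^3(U,\C)$. This proves b).

For c), choose classes $\theta_0\in F^1H^2(U,\C)$ and $\theta_k\in H^2(U,\C)$, $k\geq1$. Represent them by cocycles $\zeta^{(k)}$ as in Lemma \ref{lem:eta} b), with $\zeta^{(0)}_0=0$. In the proof of Theorem \ref{thm:sufficient}, replace $t\eta$ by
$$t\eta+\sum_{k\geq0}t^{k+1}\zeta^{(k)}.$$
By Proposition \ref{prop:gauge} c), different sequences $(\theta_k)$ give deformations which are inequivalent already on $U$. By Lemma \ref{lem:rescale}, the quantizations are not isomorphic. \qed

\begin{remark}
Non-torsion gerbes do occur: for every $a\in H^1(X,\Z)$, the class $a\cup[D]$ vanishes on $U$. There are two things that we do not claim. When the hypothesis of b) fails, we do not assert that $\Rl(\alpha)=0$ is necessary. Nor do we assert that the family in c) contains all quantizations; there may be others, which smooth $D$.
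\end{remark}

\subsection{Corank one} The class $R(\alpha)$ is additive in $\alpha$. So is the first obstruction to quantization, which is its image in Poisson cohomology. In view of Theorem \ref{thm:main}, one might hope that some additive invariant decides quantizability for every $\pi$. This is false.

\begin{thm}\label{thm:example}
Let $X=\C^*\times(\C^*)^4$, with coordinates $s,x_1,\dots,x_4$. Put $v_i=x_i\partial/\partial x_i$ and
$$\pi=s\,v_1\wedge v_2+s^2\,v_3\wedge v_4.$$
There are gerbes $\alpha_1,\alpha_2$ on $X$ which have quantizations along $\pi$, while $\alpha_1\otimes\alpha_2$ has none.
\end{thm}

\pf Put $e^i=d\log x_i$. As $X$ is Stein, gerbes are classified by $H^3(X,\Z)$. Consider a gerbe whose class $R$ is represented by
$$H=\lambda\,e^1e^2e^3+\nu\,e^1e^3e^4.$$
We show that it is quantizable if and only if $\lambda\nu=0$. The theorem follows on taking for $\alpha_1$ and $\alpha_2$ the integral classes proportional to the two summands.

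We use \cite[Theorem 1.3]{BGNT2}. On a Stein manifold the Dolbeault complexes in that theorem can be replaced by holomorphic multivector fields. After rescaling as in Lemma \ref{lem:rescale}, it says that the gerbe is quantizable exactly when some holomorphic bivector $\Pi=\pi+t\pi_1+\cdots$ is twisted Poisson for $tH$.

Such a bivector has corank one. Its image is the kernel of a form $ds-tA$, with $A=\sum A_i(s,x,t)e^i$. On this image, $\Pi$ is the inverse of a two-form $\varpi$ in the $e^i$. Up to sign,
$$\varpi\equiv\omega=s^{-1}e^1e^2+s^{-2}e^3e^4\pmod t.$$
The twisted Poisson condition says that the image is involutive and that the leafwise differential of $\varpi$ is $\pm tH$ \cite{SW}. We absorb the signs into $H$. With $d_x$ the differential in the variables $x_i$, the conditions are
\begin{equation}\label{eq:example}
d_xA+tA\wedge\partial_sA=0,\qquad d_x\varpi+tA\wedge\partial_s\varpi=tH.
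\end{equation}

Suppose that they hold. The form $A|_{t=0}$ is $d_x$-closed; let $a(s)\in H^1((\C^*)^4,\C)$ be its class. The coefficients of $t$ in \eqref{eq:example} give
$$a\wedge\partial_sa=0,\qquad a\wedge\partial_s\omega=H$$
in the exterior algebra on the $e^i$. The two-form $\partial_s\omega=-s^{-2}e^1e^2-2s^{-3}e^3e^4$ is nondegenerate. So the second equation has the unique solution
$$a=-\lambda s^2e^3-\tfrac12\nu s^3e^1.$$
Then $a\wedge\partial_sa=\frac12\lambda\nu s^4\,e^3e^1$, which forces $\lambda\nu=0$. Conversely, if $\lambda\nu=0$, then $A=a$ and $\varpi=\omega$ solve \eqref{eq:example}. \qed

\end{document}
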